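\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bcol}{\textsc{$b$-Coloring}}
\newcommand{\fallcol}{\textsc{Fall Coloring}}
\newcommand{\gcol}{\textsc{Graph Coloring}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\tabl}{\mathsf{tab}}
\newcommand{\ms}[1]{\langle #1\rangle}

\title{$b$-Coloring Parameterized by Clique-Width: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Jaffke, Lima, and Lokshtanov [STACS 2021] that \bcol{} can be solved in time $n^{2^{\calO(w)}}$ on $n$-vertex graphs given with a decomposition of clique-width or module-width $w$. The original algorithm selects prospective $b$-vertices and tracks what they still lack. We instead fix in advance, for each color, which vertices will have a neighbor of that color outside the current subgraph. Whether a vertex is a $b$-vertex is then settled at its leaf of the decomposition, and correctness follows from two set identities, without case analysis. The same proof covers \fallcol{}, and it remains valid when $w$ is the boolean-width of the decomposition.
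\end{abstract}


\section{Introduction}
This paper gives a short proof that \bcol{} is solvable in polynomial time on graphs of bounded clique-width. A vertex of a properly colored graph is a \emph{$b$-vertex} if every color other than its own occurs in its neighborhood, and the coloring is a \emph{$b$-coloring} if it has a $b$-vertex of each color. Irving and Manlove~\cite{IM} introduced these as the colorings at which a natural heuristic gets stuck: a color without a $b$-vertex can be eliminated by recoloring its vertices. They showed that maximizing the number of colors of a $b$-coloring is \textsf{NP}-hard in general and polynomial on trees. Polynomial algorithms followed for several other classes, among them cographs, $P_4$-sparse graphs~\cite{BDMMV}, and tree-cographs~\cite{BSSV}.

Jaffke, Lima, and Lokshtanov~\cite{JLL} explained these cases by a single theorem. Given an $n$-vertex graph, a rooted branch decomposition of module-width $w$, and an integer $k$, one can decide in time $n^{2^{\calO(w)}}$ whether there is a $b$-coloring with $k$ colors. In particular, this applies to graphs given with a clique-width $w$-expression. They also deduced from~\cite{FGLSZ} that time $n^{2^{o(w)}}$ is impossible under the Exponential Time Hypothesis. The problem has since been shown to be \textsf{XNLP}-complete parameterized by pathwidth~\cite{JLS}, and Balab\'an and Bukor~\cite{BB} have adapted the algorithm to $b^*$-colorings. We know of no proof of the theorem besides the original one.

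That proof equips each partial coloring with a set of prospective $b$-vertices. A color that is missing from the neighborhood of such a vertex carries a \emph{demand}. At a node of the decomposition, a demand may be fulfilled, be passed on, or become impossible to fulfill. Accounting for these outcomes requires notions of representable colorings, compatible types, and merge types. These are verified case by case, once for merging colorings and once for splitting them~\cite[Sections~3.2--3.4]{JLL}.

Our contribution is a proof of the same theorem (Theorem~\ref{thm:main}) that has no prospective $b$-vertices and no demands, so that none of these cases arises. It relies on no earlier result, and its only substantial step is Lemma~\ref{lem:merge}. The width enters only through the number of different neighborhoods of vertex sets across a cut. We therefore also obtain time $n^{2^{\calO(\beta)}}$ for decompositions of boolean-width $\beta$, and $n^{2^{\calO(q^2)}}$ for decompositions of rank-width $q$.

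\paragraph*{Fall Coloring.}
A $b$-coloring in which all vertices are $b$-vertices is called a \emph{fall coloring}. The corresponding problem is solved in~\cite{JLL} within the same time bound, using a modified notion of type. In our proof it suffices to change the test made at the leaves.

\paragraph*{Earlier Techniques for Vertex Coloring Problems.}
We combine two known ideas. The first is to describe each color by a type and to remember only the multiset of types. It underlies the algorithms for \gcol{} on graphs of bounded clique-width~\cite{Wanke,EGW,KR} (see also~\cite{CDR}). It is used in~\cite{JLL} as well, from where we take the terms \emph{type} and \emph{signature} and the use of one extra bit per color.

The second is to index a table both by the neighborhood of a partial solution across the cut and by the neighborhood that it expects from the other side. We use it in the form given by Bui-Xuan, Telle, and Vatshelle~\cite{BTV11,BTV13}; equations (T1) and (T2) below are essentially their recurrence for domination problems. For a fixed number of colors, this idea has been applied to general locally checkable problems~\cite{BGRS,GM}, and Gonzalez and Mann~\cite{GM} treat \bcol{} among them. What we add is the observation that, for \bcol{}, such tables can be made symmetric in the colors. The first idea then applies to them directly, and demands are not needed.

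\paragraph*{Sketch of the algorithm.}
Suppose that we are coloring a set $V_t$ of vertices, and that for each color $i$ we are told the set $I_i$ of vertices in $V_t$ that will have a neighbor of color $i$ outside $V_t$. Then we know all colors in the final neighborhood of each vertex of $V_t$, and so we know which of them are $b$-vertices. For color $i$ we record $I_i$, the set of its neighbors outside $V_t$, and whether it has a $b$-vertex in $V_t$. There are $2^{\calO(w)}$ possible records. As the names of the colors do not matter, we keep only the multiset of the $k$ records, for which there are $n^{2^{\calO(w)}}$ possibilities.


\section{Preliminaries}
\paragraph*{Graphs.}
Throughout, $G$ is a finite simple graph with vertex set $V$, where $n=|V|\ge 2$. We write $N(v)$ for the set of neighbors of a vertex $v$. For $X\subseteq V$ we let $N(X)=\bigcup_{v\in X}N(v)$. Note that $N(X)$ may intersect $X$, and that $N(X\cup Y)=N(X)\cup N(Y)$.

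\paragraph*{Multisets.}
We let $[k]=\{1,\dots,k\}$ and write $\ms{x_1,\dots,x_k}$ for the multiset with elements $x_1,\dots,x_k$. A multiset of size $k$ over an $m$-element set is stored as its vector of multiplicities in $\{0,\dots,k\}^m$, so there are at most $(k+1)^m$ of them.

\subsection{Clique-Width, Branch Decompositions, and Module-Width}
\begin{definition}[Module-width~\cite{Rao,JLL}]
A \emph{rooted branch decomposition} of $G$ is a rooted tree $T$ whose leaves are the vertices of $G$ and whose internal nodes have two children each.\footnote{This is the form used by the algorithm in~\cite{JLL}, where the definition allows any rooted subcubic tree. Such a tree is brought into this form by suppressing the nodes of degree two and subdividing an edge to obtain a new root. This creates no new bipartition $\{V_t,V\setminus V_t\}$, so it does not increase the number $\nu$ defined below, which governs our running time.} For a node $t$, let $V_t$ be the set of leaves of the subtree rooted at $t$. For $u,v\in V_t$, write $u\sim_t v$ if $N(u)\setminus V_t=N(v)\setminus V_t$. The \emph{module-width} of $T$ is the largest number of equivalence classes of $\sim_t$ over all nodes $t$.
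\end{definition}

We refer to~\cite{CO} for clique-width. The union operations of a $w$-expression form a rooted branch decomposition of module-width at most $w$, because vertices with equal labels in a subexpression have the same neighbors outside it. It therefore suffices to treat module-width.

For a node $t$, we collect the neighborhoods across its cut in the two families
\[
\In_t=\{N(Y)\cap V_t \mid Y\subseteq V\setminus V_t\}
\qquad\text{and}\qquad
\Out_t=\{N(X)\setminus V_t \mid X\subseteq V_t\}.
\]
Let $\nu$ be the largest size of any of these families, over all nodes $t$.

\begin{observation}\label{obs:nu}
If $T$ has module-width $w$, then $\nu\le 2^w$. The families $\In_t$ and $\Out_t$ can be listed in time $(n\nu)^{\calO(1)}$.
\end{observation}
\begin{proof}
The set $N(Y)\cap V_t$ is a union of classes of $\sim_t$, and the set $N(X)\setminus V_t$ depends only on which classes meet $X$. To list $\Out_t$, start with $\{\emptyset\}$. For each $v\in V_t$ in turn, add $S\cup(N(v)\setminus V_t)$ for all sets $S$ listed so far, and discard duplicates. The family $\In_t$ is listed in the same way, with the two sides exchanged.
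\end{proof}

\subsection{Colorings}
A \emph{coloring} of $U\subseteq V$ with $k$ colors is a sequence $(C_1,\dots,C_k)$ of pairwise disjoint, possibly empty sets with union $U$. Its \emph{restriction} to $U'\subseteq U$ is $(C_1\cap U',\dots,C_k\cap U')$. A coloring of $V$ is a \emph{$b$-coloring} of $G$ if each $C_i$ is disjoint from $N(C_i)$ and contains a vertex that lies in $N(C_j)$ for all $j\ne i$.

\begin{center}
\fbox{\parbox{0.85\textwidth}{\bcol\\
\emph{Input:} A graph $G$ and a positive integer $k$.\\
\emph{Question:} Is there a $b$-coloring of $G$ with $k$ colors?}}
\end{center}


\section{Parameterized by Clique-Width}
Fix an instance $(G,k)$ and a rooted branch decomposition $T$ of $G$. We assume $k\le n$, since otherwise the answer is negative. All colorings have $k$ colors.

\subsection{Outline of the Algorithm}
We compute, from the leaves of $T$ to its root, the set of \emph{realizable signatures} of each node. Section~\ref{sec:types} defines them, and Section~\ref{sec:merge} expresses those of a node in terms of those of its children. The recurrence is chosen so that a vertex sees the same colors at every node on the path from its leaf to the root. Section~\ref{sec:alg} treats the root and the leaves and bounds the running time.

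\subsection{$t$-Types and $t$-Signatures}\label{sec:types}
\begin{definition}[$t$-Type, $t$-Signature]
Let $t$ be a node of $T$. A \emph{$t$-type} is a triple $(I,O,b)\in\In_t\times\Out_t\times\{0,1\}$. A \emph{$t$-signature} is a multiset of $k$ $t$-types.
\end{definition}

In the type of a color, $I$ is the set of vertices of $V_t$ that are promised a neighbor of that color outside $V_t$. The next definition takes these promises at face value.

\begin{definition}[Realization]\label{def:real}
Let $\calC=(C_1,\dots,C_k)$ be a coloring of $V_t$, and let $\tau_i=(I_i,O_i,b_i)$ be a $t$-type for each $i\in[k]$. A vertex $v\in V_t$ \emph{sees} color $j$ if $v\in N(C_j)\cup I_j$. The coloring $\calC$ \emph{realizes} the sequence $(\tau_1,\dots,\tau_k)$ if for all $i\in[k]$,
\begin{itemize}
\item[(R1)] $O_i=N(C_i)\setminus V_t$,
\item[(R2)] no vertex of $C_i$ sees color $i$, and
\item[(R3)] $b_i=1$ if and only if some vertex of $C_i$ sees all colors $j\ne i$.
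\end{itemize}
A $t$-signature is \emph{realizable} if some ordering of it is realized by a coloring of $V_t$.
\end{definition}

Conditions (R1)--(R3) are preserved when the same permutation is applied to the color classes and to the types. This gives the following.

\begin{observation}\label{obs:sym}
Every ordering of a realizable $t$-signature is realized by a coloring of $V_t$.
\end{observation}

\subsection{Merging and Splitting Colorings}\label{sec:merge}
Let $t$ be a node with children $r$ and $s$, so that $V_t$ is the disjoint union of $V_r$ and $V_s$. A vertex outside $V_r$ lies either outside $V_t$ or in $V_s$. This dictates how the types of one color at the three nodes are related.

\begin{definition}[Transition]\label{def:trans}
For $p\in\{t,r,s\}$, let $\tau^p=(I^p,O^p,b^p)$ be a $p$-type. The triple $(\tau^t,\tau^r,\tau^s)$ is a \emph{transition} at $t$ if
\begin{itemize}
\item[(T1)] $I^r=(I^t\cup O^s)\cap V_r$ and $I^s=(I^t\cup O^r)\cap V_s$,
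\item[(T2)] $O^t=(O^r\cup O^s)\setminus V_t$, and
\item[(T3)] $b^t=\max\{b^r,b^s\}$.
\end{itemize}
If $M$ is a multiset of $k$ transitions $(\tau_i^t,\tau_i^r,\tau_i^s)$, $i\in[k]$, then $M^p$ denotes the $p$-signature $\ms{\tau_1^p,\dots,\tau_k^p}$.
\end{definition}

\begin{lemma}\label{lem:merge}
A $t$-signature is realizable if and only if it equals $M^t$ for some multiset $M$ of $k$ transitions at $t$ such that $M^r$ and $M^s$ are realizable.
\end{lemma}
\begin{proof}
Both directions lead to the following situation. For each $p\in\{t,r,s\}$ we have a coloring $\calC^p=(C_1^p,\dots,C_k^p)$ of $V_p$ and $p$-types $\tau_i^p=(I_i^p,O_i^p,b_i^p)$, $i\in[k]$, such that
\begin{equation}\label{eq:sit}
\text{for all $i$: \quad $C_i^t=C_i^r\cup C_i^s$, \quad (R1) holds at $r$ and $s$, \quad and (T1) holds.}\tag{$*$}
\end{equation}
In this situation $O_i^s\cap V_r=N(C_i^s)\cap V_r$, and for every color $i$ we get
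\begin{align}
(O_i^r\cup O_i^s)\setminus V_t
  &=\bigl(N(C_i^r)\cup N(C_i^s)\bigr)\setminus V_t=N(C_i^t)\setminus V_t,\label{eq:out}\\
\bigl(N(C_i^r)\cup I_i^r\bigr)\cap V_r
  &=\bigl(N(C_i^r)\cup N(C_i^s)\cup I_i^t\bigr)\cap V_r
   =\bigl(N(C_i^t)\cup I_i^t\bigr)\cap V_r.\label{eq:see}
\end{align}
By~\eqref{eq:see} and its counterpart for $s$, \emph{each vertex of $V_t$ sees the same colors at $t$ as at the child containing it}. It also has the same color at both nodes. Together with~\eqref{eq:out}, this yields:
\begin{itemize}
\item[(a)] (R1) holds at $t$ if and only if (T2) holds for all $i$.
\item[(b)] (R2) holds at $t$ if and only if it holds at both $r$ and $s$.
\item[(c)] Provided that (R3) holds at $r$ and $s$, it holds at $t$ if and only if (T3) holds for all $i$.
\end{itemize}

\emph{Merging.} Let $M$ consist of the transitions $(\tau_i^t,\tau_i^r,\tau_i^s)$, $i\in[k]$, and let $M^r$ and $M^s$ be realizable. By Observation~\ref{obs:sym}, for each $p\in\{r,s\}$ some coloring $\calC^p$ of $V_p$ realizes $(\tau_1^p,\dots,\tau_k^p)$ in this order. Put $C_i^t=C_i^r\cup C_i^s$. Then \eqref{eq:sit} holds, and by (a)--(c) the coloring $\calC^t$ realizes $(\tau_1^t,\dots,\tau_k^t)$. Hence $M^t$ is realizable.

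\emph{Splitting.} Let $\calC^t$ realize $(\tau_1^t,\dots,\tau_k^t)$, and let $\calC^r$ and $\calC^s$ be its restrictions to $V_r$ and $V_s$. For $p\in\{r,s\}$, define first all sets $O_i^p$ by (R1), then all sets $I_i^p$ by (T1), and then all bits $b_i^p$ by (R3). The resulting triples $\tau_i^p$ are $p$-types. Indeed, $O_i^p\in\Out_p$ by definition. Writing $I_i^t=N(Y)\cap V_t$ with $Y\subseteq V\setminus V_t$, we have $I_i^r=N(Y\cup C_i^s)\cap V_r\in\In_r$, and likewise $I_i^s\in\In_s$. Now \eqref{eq:sit} holds. By (b), $\calC^p$ realizes $(\tau_1^p,\dots,\tau_k^p)$ for $p\in\{r,s\}$. By (a) and (c), the triples $(\tau_i^t,\tau_i^r,\tau_i^s)$ are transitions. They form the required multiset $M$.
\end{proof}

\subsection{The Algorithm}\label{sec:alg}
\paragraph*{Table entries.}
For each node $t$, let $\tabl[t]$ be the set of realizable $t$-signatures. The table of the root contains the answer.

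\begin{lemma}\label{lem:root}
Let $t$ be the root of $T$. Then $(G,k)$ is a yes-instance if and only if $\tabl[t]$ contains the signature consisting of $k$ copies of $(\emptyset,\emptyset,1)$.
\end{lemma}
\begin{proof}
Since $V_t=V$, every coloring satisfies (R1) for these types, and a vertex sees color $j$ exactly when it lies in $N(C_j)$. Conditions (R2) and (R3) are then the definition of a $b$-coloring.
\end{proof}

\paragraph*{Leaves of $T$.}
If $t$ is a leaf, then $V_t$ has only $k$ colorings. For each $t$-signature, we fix one ordering and test these colorings against Definition~\ref{def:real}. By Observation~\ref{obs:sym}, this determines $\tabl[t]$.

\paragraph*{Internal nodes of $T$.}
If $t$ has children $r$ and $s$, then Lemma~\ref{lem:merge} states that
\[
\tabl[t]=\bigl\{M^t \bigm| M \text{ is a multiset of $k$ transitions at $t$},\ M^r\in\tabl[r],\ M^s\in\tabl[s]\bigr\}.
\]
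We evaluate the right-hand side by going through all $M$.

\medskip
It remains to bound the running time. At each node there are at most $2\nu^2$ types. There are at most $4\nu^3$ transitions, because a transition is determined by $I^t$, $O^r$, $O^s$, $b^r$, and $b^s$. By Observation~\ref{obs:nu}, types and transitions can be listed in time $(n\nu)^{\calO(1)}$. At each of the $2n-1$ nodes we thus go through at most $(k+1)^{4\nu^3}$ multisets. With the tables stored as arrays indexed by multiplicity vectors, each multiset takes time $(n\nu)^{\calO(1)}$. The total is
\begin{equation}\label{eq:time}
(k+1)^{4\nu^3}\cdot(n\nu)^{\calO(1)}\le n^{\calO(\nu^3)}.
\end{equation}
As $\nu\le 2^w$ by Observation~\ref{obs:nu}, we have proved the main theorem of~\cite{JLL}.

\begin{theorem}\label{thm:main}
Given an $n$-vertex graph $G$, a rooted branch decomposition of $G$ of module-width $w$, and an integer $k$, one can decide in time $n^{\calO(8^w)}$, and hence in time $n^{2^{\calO(w)}}$, whether $G$ has a $b$-coloring with $k$ colors.
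\end{theorem}

\subsection{Fall Coloring}
\fallcol{} asks for a $b$-coloring with $k$ colors in which all vertices are $b$-vertices. To solve it, replace (R2) by
\begin{itemize}
\item[(R2$'$)] every vertex of $C_i$ sees exactly the colors in $[k]\setminus\{i\}$.
\end{itemize}
This condition is preserved by permuting the colors, so Observation~\ref{obs:sym} still holds. Like (R2), it constrains each vertex separately, in terms of its own color and the colors it sees. Hence statement (b), and with it Lemma~\ref{lem:merge}, remains true. In Lemma~\ref{lem:root}, conditions (R2$'$) and (R3) now define a fall coloring. The algorithm changes only in the test at the leaves, and~\eqref{eq:time} is unaffected. This recovers a second result of~\cite{JLL}.

\begin{theorem}
On $n$-vertex graphs given with a rooted branch decomposition of module-width $w$, \fallcol{} can be solved in time $n^{2^{\calO(w)}}$.
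\end{theorem}

\subsection{Boolean-Width and Rank-Width}
The bound~\eqref{eq:time} applies to two further width measures. The families $\In_t$ and $\Out_t$ always have equal size, and $\log_2\nu$ is called the \emph{boolean-width} of $T$~\cite{BTV11}. The \emph{rank-width} of $T$ is the largest rank over $\mathrm{GF}(2)$ of the adjacency matrix between $V_t$ and $V\setminus V_t$, over all nodes $t$.

\begin{corollary}\label{cor:rank}
\bcol{} and \fallcol{} can be solved in time $n^{2^{\calO(\beta)}}$ given a rooted branch decomposition of boolean-width $\beta$, and in time $n^{2^{\calO(q^2)}}$ given one of rank-width $q$.
\end{corollary}
\begin{proof}
The first bound is~\eqref{eq:time}. The second follows from the inequality $\nu\le 2^{q^2}$ of~\cite{BTV11}, whose proof we recall. For $X\subseteq V_t$, the set $N(X)\setminus V_t$ is the union of the supports of the rows indexed by $X$, so it depends only on their span. The row space has at most $2^q$ vectors, and each of its subspaces is spanned by a list of $q$ of them. Hence $|\Out_t|\le 2^{q^2}$. The same argument for columns bounds $|\In_t|$.
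\end{proof}

For comparison, substituting the general estimate $w\le 2^q$ into Theorem~\ref{thm:main} gives a polynomial whose degree is doubly exponential in $q$.


\section{Conclusion}
We have reproved that \bcol{} is solvable in time $n^{2^{\calO(w)}}$, by combining expected outside neighborhoods with the counting of colors by type. All conditions on individual vertices are checked at the leaves. The internal nodes only pass on neighborhoods and one bit per color.

We did not try to optimize the degree $\calO(8^w)$ of the polynomial. For \gcol{} on a given $w$-expression, degree $\calO(2^w)$ suffices~\cite{CDR}. Can \bcol{} be solved equally fast? We also do not know whether the exponent $q^2$ in Corollary~\ref{cor:rank} is necessary.


\end{document}
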